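\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Entropy and Biaccessibility for Complex H\'enon Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biaccessible points of complex H\'enon maps of any degree
$d\ge 2$ with connected Julia set, without assuming hyperbolicity of the
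map. We prove that invariant measures on these points have entropy at most
$\eta\log d$ for some $\eta<1$, and that the Bedford--Smillie landing map of
external rays is an isomorphism onto the measure of maximal entropy. This
extends a theorem of Smirnov and Zdunik to $\C^2$, where it turns out to
have no exceptional cases.
\end{abstract}

\maketitle

\section{Introduction}

The Julia set $J$ of a complex H\'enon map $f\colon\C^2\to\C^2$ is usually
studied through its slices by unstable manifolds. Each of these manifolds
is a copy of $\C$, and the points with bounded orbit form a subset that
resembles the filled Julia set of a polynomial. When $J$ is connected,
Bedford and Smillie \cite{BS6} constructed external rays for $f$. They
showed that almost all rays land, and that the landing map sends the
natural measure $\nu$ on the space $\E$ of rays to the measure of maximal
entropy $\mu$. So the rays parametrize a typical point of $J$. Do they
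parametrize it only once? And how much of the dynamics can take place on
the points where rays meet?

We call a point \emph{biaccessible} if two rays in its unstable manifold
land at it (see Section~\ref{Sec:Rays} for details). For polynomials in one
variable, the answer to both questions has an exception: if the Julia set
is an interval, then all but two points are biaccessible. Our main result
answers both questions for H\'enon maps, and says that no such exception
exists. We assume that the Jacobian $b$ satisfies $|b|\le1$; this can always
be achieved by passing to $f^{-1}$.

\begin{TheoremA}[Entropy of biaccessible points]
Let $f$ be a H\'enon map of degree $d\ge2$ with $|b|\le 1$ and with
connected Julia set. Then there is an $\eta<1$ with the following property.
\begin{enumerate}
\item If $m$ is an ergodic measure of positive entropy for which the
biaccessible points have positive measure, then $h(m)\le\eta\log d$.
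Moreover, the rays landing at $m$-typical points have their angles, in each
leaf, in a set of Hausdorff dimension at most $\eta$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\mu$-almost every point is the landing point of exactly one ray in
its unstable manifold, and the landing map $(\E,\nu)\to(J,\mu)$ is an
isomorphism of measure spaces.
\end{enumerate}
\end{TheoremA}

The proof rests on a growth estimate that holds for every H\'enon map,
whether or not $J$ is connected. Here $K^\pm$ are the sets of points with
bounded forward and backward orbits, $G$ is the forward escape rate, and
$\chi(m)$ is the positive Lyapunov exponent of $m$.

\begin{TheoremB}[Growth gap]
For every H\'enon map $f$ there is an $\eps>0$ with the following property.
If $\xi\colon\C\to K^-$ is holomorphic and $\C\sm\xi^{-1}(K^+)$ has at
least two components, then
\[
\liminf_{r\to\infty}\; r^{-(1+\eps)}\max_{|z|=r}G(\xi(z))>0 \;.
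\]
Consequently, if $m$ is a hyperbolic measure with
$\chi(m)>(\log d)/(1+\eps)$, then $W^u(q)\sm K^+$ is connected for
$m$-almost every $q$. This applies in particular to $m=\mu$.
\end{TheoremB}

For polynomials with connected Julia set other than an interval, Smirnov
\cite{Sm} and Zdunik \cite{Zd} proved that the biaccessible points have
harmonic measure zero, following work of Zakeri \cite{Za} in degree two.
Meerkamp and Schleicher \cite{MS} proved that their angles have Hausdorff
dimension less than $1$. These one-dimensional arguments have the finitely
many critical points of the polynomial at their disposal, and a H\'enon map
has no such finite set. For uniformly hyperbolic H\'enon maps, Bedford and
Smillie \cite{BS7} showed that the landing map is continuous and
finite-to-one. To our knowledge, its injectivity almost everywhere was open
in the generality of Theorem~A, and so was the entropy gap.

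With $\eps=0$, the growth estimate in Theorem~B is the
Denjoy--Carleman--Ahlfors theorem. Estimates of that type were brought into
polynomial dynamics by Eremenko and Levin \cite{EL}, and they are used on
unstable manifolds in \cite{BS6,DL}. The value $\eps=0$ is of no use for
Theorem~A, because $\chi(\mu)=\log d$ for the maps in question.

\begin{remark}
The plan is to show that near-equality in the classical estimate produces
an unstable slice bounded by a straight line, and that such a slice cannot
exist. The principle that two large sides force flatness is familiar from
harmonic measure \cite{BCGJ}; we use it in the form of the monotonicity
formula of Alt, Caffarelli and Friedman \cite{ACF}. The absence of straight
slices is closely related to the non-smoothness theorems of Bedford and Kim
\cite{BK} and of Cantat and Dujardin \cite{CD}. We give a short direct
proof of the case we need.
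\end{remark}

\begin{remark}
The dimension bound in Theorem~A concerns typical points of invariant
measures, with one constant for all measures. We do not bound the set of
\emph{all} biaccessible angles in a single unstable manifold. The constants
$\eps$ and $\eta$ come from a compactness argument and are not explicit.
\end{remark}

\section{Background}
\label{Sec:Background}

A \emph{H\'enon map} is a composition $f=f_{k-1}\circ\dots\circ f_0$ of maps
\[
f_j(x,y)=(p_j(x)-b_jy,\;x) \;,
\]
where $p_j$ is a monic polynomial of degree $d_j\ge2$ and $b_j\neq0$. Its
degree is $d=\prod d_j$ and its Jacobian is $b=\prod b_j$. Every polynomial
automorphism of $\C^2$ with positive entropy is conjugate to such a map
\cite{FM}. We put $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$.

The following facts can be found in \cite{BS1,HO}. The function
$G=\lim d^{-n}\log^+\|f^n\|$ is continuous and plurisubharmonic, and
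$G\circ f=d\,G$. It vanishes exactly on $K^+$ and is pluriharmonic
elsewhere. For large $R$, every $f_j$ maps the set
$V^+=\{|x|>\max(|y|,R)\}$ into itself, and $K^-\sm V^+$ is bounded. On $V^+$
there is a holomorphic B\"ottcher function $\varphi$ with
\begin{equation}
\log|\varphi|=G\;,\qquad \varphi\circ f=\varphi^d\;,\qquad
\varphi(x,y)=x+O(1)\;.
\label{Eq:Boettcher}
\end{equation}
Hence a point $q\in K^-$ lies in $V^+$ as soon as $G(q)$ is large, and
\begin{equation}
\|q\|\le Ce^{G(q)} \qquad\text{for all $q\in K^-$.}
\label{Eq:Proper}
\end{equation}

By a \emph{hyperbolic measure} we mean an ergodic invariant probability
measure $m$ with one positive Lyapunov exponent $\chi=\chi(m)$ and one
negative exponent. Ergodic measures of positive entropy are hyperbolic by
Ruelle's inequality. The measure $\mu$ is ergodic with entropy $\log d$,
and $\chi(\mu)\ge\log d$ \cite{BS3}.

For $m$-almost every $q$, the unstable manifold $W^u(q)$ is the image of an
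injective holomorphic immersion $\xi_q\colon\C\to K^-$ with $\xi_q(0)=q$
\cite[Section~2]{BLS}. We choose $\xi_q$ measurably with $\|\xi_q'(0)\|=1$.
Then for $n\in\Z$
\begin{equation}
f^n(\xi_q(z))=\xi_{f^n(q)}(\Lambda_n(q)z)\;,\qquad
\log|\Lambda_n(q)|=n\chi+o(|n|)\;.
\label{Eq:Cocycle}
\end{equation}
We always give $W^u(q)$ the topology of $\C$, and we write
$u_q=G\circ\xi_q$.

By Ledrappier and Young \cite{LY}, the conditional measures of $m$ on
unstable manifolds have pointwise dimension $h(m)/\chi$. We use this in the
following form:
\begin{equation}
m(S)>0 \quad\Longrightarrow\quad
\dim_H\xi_q^{-1}(S)\ge h(m)/\chi \quad\text{for some $q\in S$.}
\label{Eq:LY}
\end{equation}

Finally, let $\xi\colon\C\to K^-$ be any holomorphic map. The function
$u=G\circ\xi$ is continuous and subharmonic. The components of $\{u>0\}$
are the \emph{tracts} of $\xi$. By the maximum principle, every tract is
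unbounded.

\section{Flat Curves}

We write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

\begin{definition}[Flat curve]
A holomorphic map $\Psi\colon\C\to K^-$ is \emph{flat} if
\[
G(\Psi(w))=\alpha\,(\re w)^++\beta\,(\re w)^-
\]
for constants $\alpha,\beta\ge0$ that are not both zero.
\end{definition}

For the polynomials $z^d$ and the Chebyshev polynomials, the maps $e^w$ and
$e^w+e^{-w}$ have the corresponding property. The next lemma is the reason
why our theorems have no exceptions.

\begin{lemma}[No flat curves]
\label{Lem:Flat}
A H\'enon map has no flat curves.
\end{lemma}

\begin{proof}
Suppose that $\Psi$ is flat. After a real linear change of $w$, we may
assume that $\alpha=1\ge\beta$. We claim that every such $\Psi$ has period
$2\pi i$. This will finish the proof: for each $l\ge0$, the curve
$w\mapsto f^l(\Psi(w/d^l))$ is flat with the same $\alpha$ and $\beta$. So
$\Psi$ has all the periods $2\pi i/d^l$ and is constant, which is absurd.

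Extend $p_n$, $b_n$ and $d_n$ periodically in $n$, and put $D_0=1$ and
$D_{n+1}=d_nD_n$. Write $\Psi=(x_0,x_{-1})$ and define entire functions by
\[
x_{n+1}=p_n(x_n)-b_nx_{n-1} \qquad (n\ge0)\;,
\]
so that $f^l\circ\Psi=(x_{lk},x_{lk-1})$. Let
$\Delta_n(w)=x_n(w+2\pi i)-x_n(w)$ and $t=\re w$. By \eqref{Eq:Proper}, both
$x_0$ and $x_{-1}$ are $O(e^{|t|})$. By induction, for $n\ge 0$,
\begin{equation}
|\Delta_n(w)|\le C_ne^{D_n|t|} \qquad\text{for all $w\in\C$.}
\label{Eq:Growth}
\end{equation}

Now let $t\ge t_0$, where $t_0$ is large, so that $\Psi(w)\in V^+$. On this
half-plane, $\varphi\circ\Psi$ is holomorphic of modulus $e^t$. Hence
$\zeta:=\varphi(\Psi(w))$ is a constant multiple of $e^w$, and it takes the
same value at $w$ and at $w+2\pi i$. By \eqref{Eq:Boettcher}, the values of
$x_{lk}$ at both points equal $\zeta^{d^l}+O(1)$. Therefore
\begin{equation}
|\Delta_{lk}(w)|\le C \qquad\text{for all $l\ge0$ and $t\ge t_0$.}
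\label{Eq:Bounded}
\end{equation}
On $V^+$ we have $x_{n+1}=x_n^{d_n}(1+O(1/x_n))$. So at both points
$x_n=\zeta^{D_n}(1+O(e^{-t}))$, uniformly in $n\ge0$. It follows that
\[
\Delta_{n+1}=a_n\Delta_n-b_n\Delta_{n-1}\;,\qquad
a_n=\int_0^1p_n'(x_n+\tau\Delta_n)\,d\tau
=d_n\zeta^{D_{n+1}-D_n}\bigl(1+O(e^{-t})\bigr)\;.
\]
Put $B=\max|b_j|$. If $t_0$ is large enough, then
$|a_n|\ge e^{(D_{n+1}-D_n)t}\ge B+2$ for all $n\ge0$.

If $|\Delta_n|>|\Delta_{n-1}|$ for some $n\ge1$, then
$|\Delta_{n+1}|\ge2|\Delta_n|$, and the sequence keeps doubling. This
contradicts \eqref{Eq:Bounded}. So $|\Delta_n|$ is non-increasing for
$n\ge0$, and the recursion gives $|a_n\Delta_n|\le(1+B)|\Delta_{n-1}|$ for
$n\ge1$. Multiplying these inequalities, we obtain
\begin{equation}
|\Delta_n(w)|\le C(1+B)^ne^{-(D_{n+1}-D_1)t} \qquad\text{for $t\ge t_0$.}
\label{Eq:Decay}
\end{equation}

For $n\ge2$ we have $D_{n+1}-D_1\ge2D_n-D_1>D_n$. The entire function
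$e^{D_nw}\Delta_n(w)$ is bounded for $t\le t_0$ by \eqref{Eq:Growth}. By
\eqref{Eq:Decay}, it is bounded for $t\ge t_0$ and tends to $0$ as
$t\to+\infty$. So it vanishes by Liouville's theorem. Thus $(x_3,x_2)$ has
period $2\pi i$. Since the maps $f_j$ are invertible, so does $\Psi$.
\end{proof}

\section{Curves with Two Tracts}

Let $\xi\colon\C\to K^-$ be holomorphic with at least two tracts, and let
$u=G\circ\xi$. Let $H_1$ be one tract and $H_2$ the union of all others.
Let $u_j$ be equal to $u$ on $H_j$ and to $0$ elsewhere. The functions
$u_1,u_2$ are continuous and subharmonic, hence in $W^{1,2}_{\rm loc}$, and
$u=u_1+u_2$. Since tracts are unbounded, there is an $r_0>0$ such that
every circle $|z|=r\ge r_0$ meets both $H_1$ and $H_2$. Put
\[
M_j(r)=\max_{|z|=r}u_j(z)\;,\qquad E_j(r)=\int_{|z|<r}|\nabla u_j|^2\;.
\]
For $r\ge r_0$ these numbers are positive, and with an absolute constant $C$
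\begin{equation}
E_j(r)\le CM_j(2r)^2\;,\qquad M_j(r)^2\le CE_j(2r)\;.
\label{Eq:Energy}
\end{equation}
The first estimate is Caccioppoli's inequality. For the second, choose a
circle of radius between $r$ and $2r$ on which
$\int(\partial_\theta u_j)^2d\theta\le E_j(2r)/\log2$. Then use that $u_j$
has a zero on this circle and that $M_j$ is increasing.

We write $z=e^{s+i\theta}$, and we denote the norm and scalar product of
$L^2(d\theta)$ on a circle by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
For $s\ge\log r_0$, consider the locally absolutely continuous function
\[
\Phi(s)=\log E_1(e^s)+\log E_2(e^s)-4s\;.
\]
The monotonicity of $\Phi$ is the planar case of the formula in \cite{ACF}.
We repeat its proof because we need the error terms.

\begin{lemma}[Monotonicity]
\label{Lem:Monotone}
For almost every $s\ge\log r_0$ we have $\Phi'(s)\ge0$. For every
$\delta>0$ there is a $\delta'>0$, depending only on $\delta$, such that at
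almost every $s$ with $\Phi'(s)\le\delta'$
\[
\|\partial_su_j-u_j\|\le\delta\|u_j\| \qquad (j=1,2)\;.
\]
\end{lemma}

\begin{proof}
For almost every $s$ we have
\[
\frac{d}{ds}E_j(e^s)=\|\partial_su_j\|^2+\|\partial_\theta u_j\|^2\;,\qquad
0<E_j(e^s)\le\langle u_j,\partial_su_j\rangle\;.
\]
The last inequality follows from $\Delta(u_j^2)\ge2|\nabla u_j|^2$. Put
\[
B_j=\frac{\|\partial_\theta u_j\|}{\|u_j\|}\;,\qquad
c_j=\frac{\langle u_j,\partial_su_j\rangle}{\|u_j\|^2}>0\;,\qquad
\gamma_j=\frac{\|\partial_su_j-c_ju_j\|}{\|u_j\|}\;.
\]
Then
\[
\frac{d}{ds}\log E_j(e^s)\ge\frac{c_j^2+\gamma_j^2+B_j^2}{c_j}
=2B_j+\frac{(c_j-B_j)^2+\gamma_j^2}{c_j}\;.
\]
Let $\ell_j$ be the angular measure of $H_j$ on the circle. Wirtinger's
inequality on each arc gives $B_j\ge\pi/\ell_j$. Since
$\ell_1+\ell_2\le2\pi$, we get $1/B_1+1/B_2\le2$, and hence
\[
\Phi'(s)\ge\sum_{j=1}^2\left(2\Bigl(B_j+\frac1{B_j}-2\Bigr)
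+\frac{(c_j-B_j)^2+\gamma_j^2}{c_j}\right)\;.
\]
All terms on the right are non-negative. If their sum is small, then $B_j$
is close to $1$; hence $c_j$ is close to $1$ and $\gamma_j$ is close to $0$.
\end{proof}

\begin{lemma}[Definite gain]
\label{Lem:Gain}
There is an integer $L\ge1$, depending only on $f$, such that for every
curve $\xi$ as above
\[
\Phi(s+L)-\Phi(s-L)\ge1/L \qquad\text{whenever $s-L\ge\log r_0$.}
\]
\end{lemma}

\begin{proof}
Suppose not. After rescaling $z$, we obtain curves $\xi_n$ with
$r_0\le e^{-n}$ and $\Phi_n(n)-\Phi_n(-n)<1/n$. We add an index $n$ to all
the objects belonging to $\xi_n$. Put
\[
N_{j,n}=E_{j,n}(1)^{1/2}\;,\qquad v_{j,n}=u_{j,n}/N_{j,n}\;.
\]

For $1\le r\le e^n$, the two ratios $E_{j,n}(r)/E_{j,n}(1)$ are at least
$1$, and their product is at most $3r^4$. So each of them is at most
$3r^4$. By \eqref{Eq:Energy}, the functions $v_{j,n}$ are locally uniformly
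bounded, and they are bounded in $W^{1,2}_{\rm loc}(\C)$. Along a
subsequence, they converge weakly in $W^{1,2}_{\rm loc}$ and strongly in
$L^2_{\rm loc}$ to functions $v_j\ge0$ with $\Delta v_j\ge0$ and
$v_1v_2=0$. By \eqref{Eq:Energy} and the sub-mean value inequality,
\[
1\le C\max_{|z|=2}v_{j,n}^2\le C'\int_{|z|<3}v_{j,n}^2\;,
\]
so neither $v_1$ nor $v_2$ is zero.

We have $\Phi_n'\to0$ in $L^1_{\rm loc}(\R)$, hence almost everywhere along
a further subsequence. By Lemma~\ref{Lem:Monotone}, the functions
$s\mapsto\|\partial_sv_{j,n}-v_{j,n}\|$ tend to $0$ almost everywhere. They
are bounded in $L^2_{\rm loc}(\R)$, so they tend to $0$ in
$L^1_{\rm loc}(\R)$. Thus $\partial_sv_j=v_j$, which means that
$v_j=e^sg_j(\theta)$. Here $g_j\in W^{1,2}$ is continuous, and
$g_j''+g_j$ is a non-negative measure.

Let $(a,a+\ell)$ be a component of $\{g_j>0\}$. It is a proper arc because
the other function is not zero. With $\phi(\theta)=\sin(\pi(\theta-a)/\ell)$,
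integration by parts gives
\[
0\le\int_{(a,a+\ell)}\phi\,(g_j''+g_j)
=\Bigl(1-\frac{\pi^2}{\ell^2}\Bigr)\int_a^{a+\ell}\phi\,g_j\;.
\]
So $\ell\ge\pi$. The sets $\{g_1>0\}$ and $\{g_2>0\}$ are disjoint, so they
are complementary half circles. We thus have equality above, and
$g_j''+g_j=0$ wherever $g_j>0$. After a rotation,
\[
v_1=\alpha_1(\re z)^+\;,\qquad v_2=\alpha_2(\re z)^-\;,\qquad
\alpha_1,\alpha_2>0\;.
\]

Choose $l_n\in\Z$ with $1\le d^{l_n}\max(N_{1,n},N_{2,n})<d$, and let
$\Psi_n=f^{l_n}\circ\xi_n$. These curves take values in $K^-$, and
\[
G\circ\Psi_n=d^{l_n}N_{1,n}\,v_{1,n}+d^{l_n}N_{2,n}\,v_{2,n}
\]
is locally uniformly bounded. By \eqref{Eq:Proper} and Montel's theorem, a
subsequence converges to a holomorphic map $\Psi\colon\C\to K^-$. We may
assume that the two coefficients $d^{l_n}N_{j,n}$ converge as well; one of
the limits is at least $1$. Since $G$ is continuous, $\Psi$ is flat. This
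contradicts Lemma~\ref{Lem:Flat}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{Lem:Monotone} and~\ref{Lem:Gain}, we have
$\Phi(s)\ge s/(2L^2)-C$ for all large $s$. Put $\eps=1/(8L^2)$. Then
$E_1(r)E_2(r)\ge c\,r^{4+4\eps}$ for large $r$, and \eqref{Eq:Energy} gives
the asserted growth of $u$.

Now let $m$ be hyperbolic, and let $M_q(r)=\max_{|z|=r}u_q(z)$. For
$r_n=1/|\Lambda_{-n}(q)|$, formula \eqref{Eq:Cocycle} gives
\[
M_q(r_n)=d^nM_{f^{-n}(q)}(1)\;,\qquad \log r_n=n\chi+o(n)\;.
\]
For almost every $q$, the numbers $M_{f^{-n}(q)}(1)$ are bounded along a
subsequence, by Poincar\'e recurrence. If $\xi_q$ has two tracts for such a
$q$, then the growth estimate forces $(1+\eps)\chi\le\log d$. There is
always at least one tract: otherwise $\xi_q$ would be bounded, by
\eqref{Eq:Proper}. Finally, the conclusion applies to $\mu$ because
$\chi(\mu)\ge\log d$.
\end{proof}

\section{Rays in Unstable Manifolds}
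\label{Sec:Rays}

In this section and the next, we assume that $|b|\le1$ and that $J$ is
connected. Let $\Hp=\{\re w>0\}$. We use the following results of Bedford
and Smillie \cite{BS6}.
\begin{itemize}
\item The set $J^-\sm K^+$ is laminated by Riemann surfaces. The function
$\varphi$ extends continuously to it, with $\log|\varphi|=G$, and a branch
of $\log\varphi$ maps each leaf conformally onto $\Hp$.
\item The \emph{external rays} are the curves in the leaves that correspond
to horizontal half-lines in $\Hp$. We identify the set $\E$ of rays with
$J^-\cap\{G=1\}$. It carries the probability measure $\nu$ proportional to
$dd^c\max(G,1)\wedge T^-$, where $T^-$ is the Green current supported on
$J^-$.
\item For $\nu$-almost every ray, the limit as $G\to0$ exists. The
resulting \emph{landing map} $e$ satisfies $e_*\nu=\mu$.
\end{itemize}

The first lemma says that tracts of unstable manifolds are leaves. For
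saddle points and for $\mu$-typical points, this goes back to \cite{BS6};
we need it for arbitrary hyperbolic measures.

\begin{lemma}[Tracts are leaves]
\label{Lem:Leaves}
Let $\xi\colon\C\to K^-$ be an injective holomorphic immersion and let $H$
be a tract. Then $\xi(H)$ is a leaf. In particular, there is a conformal
isomorphism $\psi\colon\Hp\to H$ with $G(\xi(\psi(w)))=\re w$.
\end{lemma}

\begin{proof}
Since $|b|\le1$, the set $K^-\sm K^+$ has volume zero \cite{FM}, so it is
contained in $J^-$. Near any of its points, the leaves are disjoint graphs
of holomorphic functions $h_a$, for $a$ in some set $A\subset\C$. By
S{\l}odkowski's theorem \cite{Sl}, they extend to a holomorphic motion with
$a\in\C$. If a small disk in $\xi(H)$ met the graph of $h_a$ in an isolated
point, then by Hurwitz's theorem it would meet the graphs of $h_{a'}$ for
all $a'$ near $a$. Then $A$, and hence $J^-$, would have interior, which is
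impossible. So $\xi(H)$ lies in one leaf, and $F=\log\varphi\circ\xi$ is an
injective holomorphic map from $H$ to $\Hp$. Let $\psi$ be its inverse on
$F(H)$.

If $w$ tends to a point of $\Hp\cap\partial F(H)$, then $\psi(w)\to\infty$:
at a finite limit point, $G\circ\xi$ would be positive, so that point would
belong to $H$. Suppose that $w_0$ is such a boundary point. Near $w_0$, the
function $1/\psi$, extended by zero, is continuous, and it is holomorphic
off its zero set. By Rad\'o's theorem it is holomorphic, so $w_0$ is a pole
of $\psi$. But $\xi\circ\psi$ parametrizes the leaf and is bounded near
$w_0$. Hence $\xi$ is bounded near $\infty$, a contradiction. Thus
$F(H)=\Hp$.
\end{proof}

The map $\psi$ is unique up to vertical translation. The \emph{ray at angle}
$\theta\in\R$ in $H$ is the curve $t\mapsto\psi(t+i\theta)$ for $t>0$. It
\emph{lands} at $z\in\C$ if it converges to $z$ as $t\to0$.

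\begin{definition}[Biaccessible point]
A point $q$ with unstable manifold $W^u(q)=\xi_q(\C)$ is
\emph{biaccessible} if two different rays in the tracts of $\xi_q$ land at
$0$. We then also say that these rays land at $q$.
\end{definition}

If $\psi$ parametrizes a tract of $\xi_q$, then by \eqref{Eq:Cocycle}
\begin{equation}
\psi_n(w)=\Lambda_n(q)\,\psi(w/d^n)
\label{Eq:Push}
\end{equation}
parametrizes its image tract at $f^n(q)$. So $f^n$ maps the rays landing at
$q$ bijectively to those landing at $f^n(q)$, and it multiplies angles by
$d^n$. Each ray can be labeled by its point $z$ with $u_q(z)=1$. The sets
and functions below are then defined by Borel conditions on $q$ and
finitely many labels, so they are measurable for every measure.

\begin{lemma}[Two rays, two tracts]
\label{Lem:TwoTracts}
Let $m$ be ergodic with positive entropy. Then for $m$-almost every $q$, at
most two rays land at $q$, and if there are two, they lie in different
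tracts.
\end{lemma}

\begin{proof}
Three rays landing at one point contain a triod, and different points give
disjoint triods. By Moore's theorem \cite[Proposition~2.18]{Po}, each
unstable manifold contains only countably many such points. By
\eqref{Eq:LY}, they have measure zero.

Consider the invariant set of points $q$ at which exactly two rays land,
both in the same tract. Let $\tau(q)\in(0,\infty)$ be the distance between
their angles. Then $\tau(f(q))=d\,\tau(q)$, so this set has measure zero by
Poincar\'e recurrence.
\end{proof}

\section{Hausdorff Dimension}

It remains to turn a gap in the Lyapunov exponent into a gap in dimension
and entropy. We use the standard covering argument for integral means of
univalent functions. Their integral means spectrum at $p>0$ is at most
$p-\frac12+(4p^2-p+\frac14)^{1/2}\le4p^2$ \cite[Theorem~8.5]{Po}. Together
with Koebe's distortion theorem, this shows that for every univalent
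$\psi\colon\Hp\to\C$ and every bounded interval $I$,
\begin{equation}
\int_I|\psi'(t+i\theta)|^p\,d\theta=O(t^{-5p^2}) \qquad\text{as $t\to0$.}
\label{Eq:Means}
\end{equation}

\begin{lemma}[Fast rays]
\label{Lem:Fast}
Let $\psi\colon\Hp\to\C$ be univalent and let $0<\sigma<1$. Call
$\theta\in\R$ \emph{fast} if $z(\theta)=\lim_{t\to0}\psi(t+i\theta)$ exists
in $\C$ and if, for every $\delta>0$, there are infinitely many $t=d^{-n}$
with
\begin{equation}
|\psi(t+i\theta)-z(\theta)|\le t^{1-\sigma-\delta}\;,\qquad
|\psi'(t+i\theta)|\ge t^{-\sigma+\delta}\;.
\label{Eq:Fast}
\end{equation}
Put $\eta_\sigma=1-\sigma^2/20$. Then the fast angles have Hausdorff
dimension at most $\eta_\sigma$, and their landing points have Hausdorff
dimension at most $\eta_\sigma/(1-\sigma)$.
\end{lemma}

\begin{proof}
It suffices to consider angles in an interval $I$ of length $1$. Fix a
small $\delta>0$. For $t=d^{-n}$, divide $I$ into intervals of length $t$,
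and mark those that contain a fast angle satisfying \eqref{Eq:Fast} for
this $t$. By Koebe's theorem, $|\psi'(t+i\theta)|\ge c\,t^{-\sigma+\delta}$
on each marked interval. By \eqref{Eq:Means} with $p=\sigma/10$, the number
of marked intervals is
\[
O\bigl(t^{-1+p(\sigma-\delta)-5p^2}\bigr)=O(t^{-\eta_\sigma-\delta})\;.
\]
Every fast angle lies in marked intervals for infinitely many $n$. So the
fast angles have dimension at most $\eta_\sigma+\delta$.

If a fast angle $\theta$ satisfies \eqref{Eq:Fast}, then Koebe's theorem
also gives
\[
t\,|\psi'(t+i\theta)|\le4\dist\bigl(\psi(t+i\theta),\partial\psi(\Hp)\bigr)
\le4t^{1-\sigma-\delta}\;.
\]
Hence the landing points of all such angles in one marked interval lie in
one disk of radius $Ct^{1-\sigma-\delta}$. So the landing points have
dimension at most $(\eta_\sigma+\delta)/(1-\sigma-\delta)$. Now let
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
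Let $\eps$ be as in Theorem~B, and put $\sigma_0=\eps/(1+\eps)$ and
$\eta=1-\sigma_0^2/20$.

(1) By ergodicity, $m$-almost every point is biaccessible. By
Lemma~\ref{Lem:TwoTracts}, exactly two rays land at almost every $q$, and
$\xi_q$ has at least two tracts. By Theorem~B,
\[
\sigma:=1-\chi/\log d\ \ge\ \sigma_0\;.
\]
Let $\Gamma(q)$ be the maximum of $|\psi(1+i\theta)|$ and
$1/|\psi'(1+i\theta)|$ over the two rays landing at $q$. This is finite, so
for almost every $q$, the sequence $\Gamma(f^n(q))$ is bounded along a
subsequence $n\to+\infty$. For these $n$ and for $t=d^{-n}$, formulas
\eqref{Eq:Cocycle} and \eqref{Eq:Push} give
\begin{align*}
|\psi(t+i\theta)|&\le C/|\Lambda_n(q)|=t^{1-\sigma+o(1)}\;,\\
|\psi'(t+i\theta)|&\ge d^n/(C|\Lambda_n(q)|)=t^{-\sigma+o(1)}\;.
\end{align*}
So there is a set $S$ of full measure such that all rays landing at points
of $S$ are fast for this $\sigma$. Being fast is not affected by an affine
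change of the parametrization of the unstable manifold.

By Lemma~\ref{Lem:Fast}, the angles of these rays have dimension at most
$\eta_\sigma\le\eta$ in each tract. There are countably many tracts in an
unstable manifold, so $\dim_H\xi_q^{-1}(S)\le\eta/(1-\sigma)$ for all
$q\in S$. By \eqref{Eq:LY},
\[
h(m)\le\frac{\eta\,\chi}{1-\sigma}=\eta\log d\;.
\]

(2) Since $h(\mu)=\log d$, part (1) shows that there is a set $S$ of full
$\mu$-measure whose points have unstable manifolds and are not
biaccessible.

By \cite[Section~8]{BLS}, the current $T^-$ is an integral of currents of
integration over disks contained in unstable manifolds of $\mu$-typical
points. Hence $\nu$ is an integral of the measures $dd^c\max(G,1)$ on these
disks. By Lemma~\ref{Lem:Leaves}, in each tract such a measure is a
multiple of $d\theta$ on the curve $\re w=1$. A univalent function has
finite radial limits almost everywhere. Therefore $\nu$-almost every ray
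lies in an unstable manifold and lands within this manifold. Since
$e_*\nu=\mu$, the landing point almost surely belongs to $S$. Let $\E_0$ be
a Borel set of full measure consisting of such rays.

Two rays in $\E_0$ with the same landing point $q$ both lie in $W^u(q)$,
because unstable manifolds are equal or disjoint. Since $q$ is not
biaccessible, the rays coincide. So $e$ is injective on $\E_0$. As
$e_*\nu=\mu$, the image $e(\E_0)$ has full measure, and $e$ is an
isomorphism.
\end{proof}

\section{A Remark on Multipliers}

Theorem~B also gives information on individual periodic points. Let $q$ be
a saddle point of period $n$ of an arbitrary H\'enon map, with unstable
multiplier $\lambda$. The classical estimates give $|\lambda|\le d^n$ if
$W^u(q)\sm K^+$ is disconnected, and $|\lambda|\le d^{2n}$ if the component
of $W^u(q)\cap K^+$ through $q$ is unbounded. Their one-dimensional
versions are sharp, as the Chebyshev polynomials show. For a H\'enon map,
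both can be improved by an amount that is exponential in the period.

\begin{corollary}
Let $f$ be a H\'enon map, and put $\kappa=1/(1+\eps)<1$ with $\eps$ as in
Theorem~B. If $W^u(q)\sm K^+$ is disconnected, then
$|\lambda|\le d^{\kappa n}$. If the component of $W^u(q)\cap K^+$ through
$q$ is unbounded, then $|\lambda|\le d^{2\kappa n}$.
\end{corollary}

\begin{proof}
We have $u_q(\lambda z)=d^nu_q(z)$, so $\max_{|z|=r}u_q$ is comparable to
$r^\rho$, where $\rho=n\log d/\log|\lambda|$. In the first case, Theorem~B
gives $\rho\ge1+\eps$.

In the second case, let $X\ni0$ be the unbounded component of $\{u_q=0\}$.
The components of $\C\sm X$ are simply connected and omit $0$, so each has
two preimage components under $z\mapsto z^2$. Hence the curve
$z\mapsto\xi_q(z^2)$ has at least two tracts, and Theorem~B gives
$2\rho\ge1+\eps$.
\end{proof}

\end{document}
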